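\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{The exact borderline for non-random perturbations of the Anderson Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the operator $-\Delta+hV(x,\omega)-w(x)$ in $R^d$, $d\ge2$, where $V$ is a Bernoulli potential and $w\ge0$ is non-random and vanishes at infinity. For radially decreasing or slowly varying $w$, the negative spectrum is shown to be finite if and only if $\int N(w(x))dx<\infty$, where $N$ is the integrated density of states. We also obtain two terms in the asymptotics of $\ln N(E)$ as $E\downarrow0$. Together, these results give the sharp constant in the borderline decay $\ln^{-2/d}|x|$, and the exact next term.
\end{abstract}

{\it MSC:} 35P15, 47B80, 60H25, 82B44.

\section{Introduction.}
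Let $d\ge2$ and $h>0$. Denote by $Q_n$ the unit cube (\textit{cell}) centered at $n\in Z^d$, and consider the operator
\[
H_0=-\Delta+hV(x,\omega),\qquad V=\sum_{n\in Z^d}\varepsilon_nI_{Q_n},
\]
on $L^2(R^d)$. The $\varepsilon_n$ are independent, and equal $1$ (a \textit{black} cell) with probability $p\in(0,1)$ and $0$ (a \textit{white} cell) with probability $q=1-p$. Let $w\ge0$ be a continuous function which tends to zero at infinity, and let $N_0(w,\omega)$ be the number of non-positive eigenvalues of $H=H_0-w$.

Molchanov and Vainberg \cite{MV} proved that, $P$-a.s., $N_0$ is finite when $w\le c_1\ln^{-2/d}|x|$ at infinity, and infinite when $w\ge c_2\ln^{-2/d}|x|$, for some constants $c_1<c_2$. Our aim is to locate the transition exactly.

Let $n_\rho(E)$ be the number of Dirichlet eigenvalues $\le E$ of $H_0$ in a cube of side $\rho$ made of cells. Writing $\langle\cdot\rangle$ for the expectation, we denote by
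\[
N(E)=\lim_{\rho\to\infty}\rho^{-d}\langle n_\rho(E)\rangle
\]
the integrated density of states. The first result is a necessary and sufficient condition.

\begin{theorem}\label{t1}
Suppose that, for large $|x|$, either $w$ is radial and non-increasing, or $|\nabla w(x)|\le|x|^{-\delta}$ with some $\delta>0$. Then $N_0(w,\omega)<\infty$ $P$-a.s. if
\[
\int_{R^d}N(w(x))\,dx<\infty ,
\]
and $N_0(w,\omega)=\infty$ $P$-a.s. if this integral diverges.
\end{theorem}

The second result makes the borderline explicit, and needs no regularity of $w$. Let $v$ be the volume of the unit ball, and $j^2$ the lowest Dirichlet eigenvalue of $-\Delta$ in this ball. Put
\[
\mu=\ln\frac1q,\qquad R_0(x)=\Big(\frac{d\ln|x|}{\mu v}\Big)^{1/d}.
\]

\begin{theorem}\label{t2}
There is a finite constant $a=a(d,p,h)$, given by formula (\ref{a}) below, such that

a) if $w(x)\le j^2(R_0(x)+b)^{-2}$ for some $b>a$ and all large $|x|$, then $N_0(w,\omega)<\infty$ $P$-a.s.;

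b) if $w(x)\ge j^2(R_0(x)+b)^{-2}$ for some $b<a$ and all large $|x|$, then $N_0(w,\omega)=\infty$ $P$-a.s.
\end{theorem}

\textbf{Remark 1.} Thus the borderline is
\[
j^2\Big(\frac{\mu v}{d}\Big)^{2/d}\ln^{-2/d}|x|-2aj^2\Big(\frac{\mu v}{d}\Big)^{3/d}\ln^{-3/d}|x|+o(\ln^{-3/d}|x|).
\]
The best bounds for this problem that we know of are due to Safronov \cite{Sa}: one can take any $c_1<(\pi/4)^2(\mu v)^{2/d}$ (for $d\ge3$) and any $c_2>d\pi^2\mu^{2/d}$. Their sharpness was left open there, and we see that neither is sharp. The case $d=1$ was solved by Holt, Molchanov and Vainberg \cite{HMV}, who found the constant $\pi^2\mu^2$ and a series test for monotone $w$.

\textbf{Remark 2.} The constant $a$ is given by a variational formula, not in closed form. The case $b=a$ is covered by Theorem \ref{t1}, but deciding it explicitly would require further terms in the asymptotics of $N$, which we do not obtain.

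Section 2 discusses earlier work on $N$ and states the two-term asymptotics, Theorem \ref{t3}. Section 3 describes the configurations which produce a small eigenvalue. Section 4 deals with a flat piece of the boundary of a clearing (a white region). Theorem \ref{t3} is proved in section 5, and Theorems \ref{t1} and \ref{t2} in section 6.

\section{Lifshitz tails and large deviations.}
For $E>0$ we always write
\[
R=j/\sqrt E,\qquad B=\{|x|<R\},\qquad |B|=vR^d,\qquad \Sigma=dvR^{d-1}.
\]
So $B$ is the ball with lowest Dirichlet eigenvalue $E$, and $\Sigma$ is the area of its boundary.

The law $\ln N(E)\sim-\mu|B|$ is classical for models of this type. It goes back to Lifshitz and to Donsker and Varadhan \cite{DV}. Its connection with almost sure estimates is also known \cite{F}, and the first term in Remark 1 should be regarded as a consequence of that theory. For Poissonian obstacles, Sznitman's enlargement of obstacles \cite{Sz} gives a relative error $O(R^{-\chi})$ with a small $\chi>0$. A correction of surface order was predicted for the trapping problem by Lubensky \cite{Lu}. Ding, Fukushima, Sun and Xu \cite{DFSX} showed that the boundary of the optimal clearing in the lattice trapping problem has size at most $R^{d-1}\ln^CR$. We are not aware of an earlier proof, for $d\ge2$, that the correction is $O(R^{d-1})$, or that it has a limiting coefficient.

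This coefficient is defined by a local problem. A \textit{box} of size $\ell$ is a set
\[
D=y+gD_\ell,\qquad D_\ell=(-\ell/2,\ell/2)^{d-1}\times(-\ell,\ell),\quad y\in R^d,\ g\in SO(d).
\]
Its direction is $\nu=ge_d$, and its height coordinate is $z=\nu\cdot(x-y)$. Let $D^\circ$ be the interior of the union of the closed cells contained in $D$, and let $D_+=D^\circ\cap\{z>0\}$. Put
\[
F_D=\min_{u-z_+\in H^1_0(D^\circ)}\int_{D^\circ}(|\nabla u|^2-2\nu\cdot\nabla u+hVu^2)dx,\qquad Z(D)=\langle e^{-\mu F_D}\rangle,
\]
\begin{equation}\label{a}
a_\ell(g)=\sup_y\frac{\ln Z(y+gD_\ell)}{\mu\ell^{d-1}},\qquad \bar a_\ell=\int_{SO(d)}a_\ell(g)dg,\qquad a=\limsup_{\ell\to\infty}\bar a_\ell .
\end{equation}
Here $dg$ is the Haar probability measure. The function $a_\ell$ is measurable, as a supremum over $y$ of a Borel function of $(y,g)$. Since $F_D\ge-|D|$, we have $a_\ell\le2\ell$. Making white all cells of $D^\circ$ which meet $\{z>0\}$, and taking $u=z_+$, we get $a_\ell\ge-\sqrt d$.

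\begin{theorem}\label{t3}
The constant $a$ is finite, and
\begin{equation}\label{lif}
\ln N(E)=-\mu|B|+\mu a\Sigma+o(R^{d-1}),\qquad E\downarrow0 .
\end{equation}
\end{theorem}

\textbf{Remark 3.} Laplace's method turns (\ref{lif}) into a two-term Donsker--Varadhan formula. With $R_t^{d+2}=2j^2t/(d\mu v)$,
\[
\ln\int e^{-tE}dN(E)=-\frac{d+2}2\mu vR_t^d+\mu a\,dvR_t^{d-1}+o(R_t^{d-1}),\qquad t\to\infty .
\]

Several ideas below are borrowed. The gray and yellow blocks come from \cite{MV}. The dyadic description of a clearing is in the spirit of \cite{Sz}. The removal of a black cell is a form of the environment switching in \cite{DFSX}. Stability in the Faber--Krahn inequality is a standard tool in the trapping problem (see \cite{DFSX} and references there). The local energy is a random version of the Alt--Caffarelli functional \cite{AC}, and the definition of a surface term through boxes follows the usual theory of the Wulff shape \cite{Ce}.

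Besides textbook facts, we use the following result \cite{BDV}. If $U\subset R^d$ is open, of finite measure, with lowest Dirichlet eigenvalue $\lambda_1(U)$, then
\begin{equation}\label{fk}
|U|^{2/d}\lambda_1(U)-v^{2/d}j^2\ge c_d\Big(\inf_{B'}\frac{|U\triangle B'|}{|U|}\Big)^2,\qquad c_d>0,
\end{equation}
where $B'$ runs over the balls of volume $|U|$.

From now on $R$ is large, and $c,C$ are positive constants which depend only on $d,p,h$, unless stated otherwise. Let $\Lambda$ be an open cube of side $\rho\ge3R$ made of cells, let $\lambda=\lambda_\Lambda$ be the lowest Dirichlet eigenvalue of $H_0$ in $\Lambda$, and put $\pi_\rho(E)=P\{\lambda\le E\}$. Making a ball of radius $R$ white shows that $\pi_\rho(E)\ge e^{-2\mu|B|}$. We also have
\begin{equation}\label{ims}
\rho^{-d}\pi_\rho(E)\le N(E)\le C\rho^{-d}\langle n_\rho(E+C\rho^{-2})\rangle .
\end{equation}
The first inequality is Dirichlet bracketing. The second follows from the IMS formula
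\[
(H_0u,u)=\sum(H_0\chi_ku,\chi_ku)-\sum\|u\nabla\chi_k\|_2^2,\qquad\sum\chi_k^2=1,
\]
with $\chi_k$ supported in overlapping cubes of side $\rho$.

Let $R^2/2\le\rho\le2R^2$. Then $n_\rho(2E)\le C\rho^d$, and a change of $E$ by $C\rho^{-2}$ changes $R$ by $O(1/R)$. Hence it suffices to prove (\ref{lif}) with $\pi_\rho(E)$ in place of $N(E)$, for such $\rho$.

\section{Coarse-graining lemmas.}
Suppose that $\lambda\le2E$, and let $\phi\ge0$ be the ground state in $\Lambda$, extended by zero. It is a Lipschitz function. The distribution $m=\Delta\phi+\lambda\phi$ is the sum of $hV\phi$ and a non-negative measure on $\partial\Lambda$. Thus
\begin{equation}\label{m}
m\ge hV\phi,\qquad m(R^d)=\lambda\|\phi\|_1 .
\end{equation}
The function $\phi(x)\cosh(\sqrt\lambda\,x_{d+1})$ is subharmonic in $R^{d+1}$, and therefore
\begin{equation}\label{sub}
\phi(x)\le Cs^{-d}\int_{|x'-x|<s}\phi\,dx',\qquad 0<s\le R .
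\end{equation}

Divide $R^d$ into cubic \textit{blocks} of side $r$ made of cells, and keep those which meet $\Lambda$. A block is \textit{gray} if the fraction of black cells in it is at least $p/2$, and \textit{yellow} otherwise.

\begin{lemma}\label{blocks}
There are constants $\delta_0,K>0$ such that the following holds when $\sqrt R/2\le r\le\delta_0R$ and $\ln\rho=o(r^d)$.

1) Let $\mathcal G$ be the event that the yellow blocks have total volume at most $KR^d$. Then $P(\mathcal G^c)\le e^{-3\mu|B|}$.

2) $n_\rho(2E)$ does not exceed the number of yellow blocks.

3) If $\lambda\le2E$, the integral of $\phi$ over the gray blocks is at most $C(r/R)\|\phi\|_1\le\frac12\|\phi\|_1$.
\end{lemma}
\textbf{Proof.} A block is yellow with probability at most $e^{-cr^d}$. So $P(\mathcal G^c)\le(C\rho^de^{-cr^d})^{KR^d/r^d}$, which gives 1) for large $K$.

On a gray block $Q$, the Poincar\'e inequality gives
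\begin{equation}\label{poi}
\int_Q|u|^k\le C\int_QV|u|^k+Cr^k\int_Q|\nabla u|^k,\qquad k=1,2 .
\end{equation}
For small $\delta_0$, the lowest Neumann eigenvalue of $H_0$ in a gray block therefore exceeds $2E$. The second Neumann eigenvalue in any block is at least $\pi^2/r^2>2E$. Neumann bracketing proves 2).

By (\ref{m}), the measure $(E-\Delta)\phi$ has total variation at most $CE\|\phi\|_1$. The gradient of the kernel of $(E-\Delta)^{-1}$ has $L^1$ norm $CR$. Hence $\|\nabla\phi\|_1\le C\|\phi\|_1/R$. Also $\int V\phi\le CE\|\phi\|_1$. Summing (\ref{poi}) with $k=1$ over the gray blocks, we obtain 3). The proof is complete.

The next lemma replaces a continuity estimate for $N$. It will be used only for Theorem \ref{t1}.

\begin{lemma}\label{reg}
Fix $\kappa>0$, and let $\exp(R^{5/4})\le\rho\le\exp(R^{3/2})$. For small $E$, the ratio of any two of the quantities
\[
\pi_\rho(E),\qquad\pi_\rho(E+\kappa\rho^{-2}),\qquad\rho^dN(E),\qquad\rho^dN(E+\kappa\rho^{-2})
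\]
is at most $C$.
\end{lemma}
\textbf{Proof.} By (\ref{ims}), it suffices to show that $\langle n_\rho(E')\rangle\le C\pi_\rho(E)$ for $E'=E+\kappa'\rho^{-2}$ and any fixed $\kappa'$. Take $r=\lfloor\delta_0R\rfloor$. On $\mathcal G$ the number of yellow blocks is bounded by a constant $n_0$. With $\mathcal A=\mathcal G\cap\{\lambda\le E'\}$, Lemma \ref{blocks} gives
\[
\langle n_\rho(E')\rangle\le n_0P(\mathcal A)+C\rho^de^{-3\mu|B|}\le n_0P(\mathcal A)+\pi_\rho(E).
\]

Let $\omega\in\mathcal A$ and $\|\phi\|_2=1$. By (\ref{sub}), $\|\phi\|_\infty\le CR^{-d}\|\phi\|_1$, and hence $\|\phi\|_1\ge cR^{d/2}$. The yellow blocks carry at least half of $\|\phi\|_1$. Their part within distance $1$ of $\partial\Lambda$ carries only a fraction $O(1/R)$. So some yellow block contains a point $x_1$ with $\phi(x_1)\ge cR^{-d/2}$ and ${\rm dist}(x_1,\partial\Lambda)\ge1$.

As there are at most $n_0$ yellow blocks, there is a gray block in $\Lambda$ within distance $CR$ of $x_1$ and at distance at least $1$ from $\partial\Lambda$. A chain of Harnack inequalities gives $\phi\ge e^{-CR}$ on it. Make any one of its black cells white. The Rayleigh quotient of $\phi$ drops by at least $he^{-2CR}>\kappa'\rho^{-2}$, so the new configuration $\omega'$ has $\lambda\le E$.

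Each $\omega\in\mathcal A$ produces at least $cR^d$ configurations $\omega'$. Conversely, $\omega'$ has at most $n_0+1$ yellow blocks, and the changed cell is within distance $CR$ of one of them. So each $\omega'$ comes from at most $CR^d$ configurations $\omega$. Their probabilities differ by the factor $p/q$. Hence $P(\mathcal A)\le C\pi_\rho(E)$, and the proof is complete.

Until the end of section 5, let $R^2/2\le\rho\le2R^2$ and $r=\lfloor\sqrt R\rfloor$. Let $\Phi$ be the radial solution of $-\Delta\Phi=E\Phi$ in $R^d$ which is positive in $B$ and has $|\nabla\Phi|=1$ on $\partial B$. The Green and Rellich identities give
\begin{equation}\label{rel}
E\int_B\Phi=\Sigma,\qquad E\int_B\Phi^2=\tfrac12R\Sigma .
\end{equation}

Consider a configuration in $\mathcal G\cap\{\lambda\le E\}$, and normalize $\phi$ by $\|\phi\|_2^2=\int_B\Phi^2\asymp R^{d+2}$. Lemma \ref{blocks}, the Cauchy--Schwarz inequality and (\ref{m}) give
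\begin{equation}\label{mass}
\|\phi\|_1\le CR^{d+1},\qquad m(R^d)\le CR^{d-1}.
\end{equation}
Put $A_y=\{\phi>y\}$ and $u=(\phi-y)_+$. Multiplying the equation for $\phi$ by $u$, we get
\begin{equation}\label{ray}
\|\nabla u\|_2^2\le E\|u\|_2^2+Ey\|u\|_1 .
\end{equation}
Since $\|u\|_2^2\ge\|\phi\|_2^2-2y\|\phi\|_1$, the Faber--Krahn inequality yields
\begin{equation}\label{vol}
|A_y|\ge|B|-CyR^{d-1},\qquad y>0
\end{equation}
(for $y\ge cR$ this is trivial).

\begin{lemma}\label{cg}
Let $L$ be a large integer, and let $R$ be large depending on $L$. To each configuration in $\mathcal G\cap\{\lambda\le E\}$ one can assign a pair $O\subset S$ of finite unions of cells such that
\[
V=I_O\ \text{on }S,\qquad\phi\le L\ \text{outside }S,\qquad|O|\le CR^{d-1}/L .
\]
The number of different pairs with
\begin{equation}\label{small}
|S|\le|B|+LR^{d-1}
\end{equation}
is at most $\exp(CR^{d-1}L^{-1}\ln^2L)$. The configurations for which (\ref{small}) fails have total probability at most $\exp(-\mu|B|-\mu LR^{d-1}/2)$.
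\end{lemma}
\textbf{Proof.} Let $A'$ be the union of those components of $A_{L/2}$ which meet $A_L$. Each of them has diameter greater than $\sqrt dR/j$. Indeed, if a component has diameter $s$ and $\phi$ has maximum $y>L$ on it, then comparison with a paraboloid gives $y/2<y-L/2\le Eys^2/(2d)$.

Consider dyadic cubes made of cells, with sides $s=1,2,4,\dots,s_0$, where $R/(8j)<s_0\le R/(4j)$. Call a cube \textit{active} if it meets $A'$, and \textit{mixed} if it is active and contains a black cell. Start with the active cubes of side $s_0$. Divide each mixed cube of side $s\ge2$ into $2^d$ children, keep the active ones, and repeat. The process ends with some white cubes and some black cells. Let $S$ be the union of all of them, and $O$ the union of the black cells. Every cell which meets $A'$ lies in $S$. In particular, $A_L\subset S$.

Let $M\ge L$ be an integer, and suppose that $|S|\le|B|+MR^{d-1}$. We count cubes $Q$ of side $s$ in two ways. Here $kQ$ denotes the concentric cube of side $ks$.

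(i) \textit{If $y\ge M$, there are at most $CyR^{d-1}/s$ active cubes with $\phi\le y$ on $3Q$.} A component of $A'$ which meets $Q$ must leave $3Q$. It therefore meets at least $s$ cells of $3Q$, and these cells lie in $S\setminus A_y$. By (\ref{vol}), $|S\setminus A_y|\le CyR^{d-1}$.

(ii) \textit{If $y>0$, there are at most $CR^{d-1}y^{-1}\ln(2s)$ mixed cubes with $\max_{3Q}\phi>y$.} Let $Q_n\subset Q$ be black and $x\in Q_n$. By (\ref{sub}), the mean of $\phi$ over the ball of radius $3\sqrt d\,s$ centered at $x$ is at least $cy$. This mean equals $\phi(x)+(k*\Delta\phi)(x)$, where the kernel $k\ge0$ is supported in the ball of that radius and is dominated by its Green function with the pole at the center. The integral of $k$ over any unit cube is at most $C\ln(2s)$. Integrating over $x\in Q_n$, and using $\Delta\phi\le m$ and (\ref{m}), we get $y\le C\ln(2s)\,m(CQ)$. Now apply (\ref{mass}).

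For $s\le M^4$, use (ii) with $y=L/2$, which covers all mixed cubes. In particular, $|O|\le CR^{d-1}/L$. For $s>M^4$, use (i) and (ii) with $y=\sqrt s$. Summing over $s$, we find at most $CR^{d-1}L^{-1}\ln^2M$ mixed cubes in total.

Next we count the active cubes of side $s_0$, taking $y=M\sqrt R$. By (i), at most $CMR^{d-3/2}$ of them have $\phi\le y$ on $3Q$. Each of the others has $\int_{5Q}\phi\ge cyR^d$ by (\ref{sub}), so there are at most $C\sqrt R$ of those.

The pair $(S,O)$ is determined by the list of active cubes of side $s_0$, and by the type (inactive, mixed, or neither) of each of these cubes and of each child of a mixed cube. A cube on the list has at most $C\rho^d$ positions. So the number of pairs with $|S|\le|B|+MR^{d-1}$ is at most
\[
\exp(CR^{d-1}L^{-1}\ln^2M+MR^{d-4/3}).
\]
The case $M=L$ is the first assertion. A given pair occurs with probability at most $q^{|S|-|O|}$. Hence, for $M>L$ and large $L$, the pairs with $(M-1)R^{d-1}<|S|-|B|\le MR^{d-1}$ have total probability at most $\exp(-\mu|B|-\frac34\mu MR^{d-1})$. Summation over $M$ completes the proof.

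Since $|S|\ge|A_L|$, Lemma \ref{cg} and (\ref{vol}) already give
\begin{equation}\label{rough}
\ln\pi_\rho(E)\le-\mu|B|+CR^{d-1}.
\end{equation}

To find the coefficient, we need a non-negative energy density. Given $S$, levels $L<\tau$ and a vector field $\nu$, put
\[
e_\nu(\phi)=|\nabla\phi-\nu I_{\{\phi>L\}}|^2I_{\{\phi\le\tau\}}+I_{S\cap\{\phi\le L\}}+hV\phi^2I_{S^c}.
\]
Let $x_0=x_0(S)$ minimize $|S\triangle(x_0+B)|$. Fix a smooth field $\nu_1$ with compact support and $|\nu_1|\le1$, equal to $-x/|x|$ for $1/2\le|x|\le2$. Put $\nu_S(x)=\nu_1((x-x_0)/R)$.

\begin{lemma}\label{exc}
Fix $L$ and $\tau$. Uniformly over the configurations satisfying (\ref{small}), we have $|S\triangle(x_0+B)|=o(R^d)$ and
\begin{equation}\label{key}
\int_{R^d}e_{\nu_S}(\phi)dx\le|S|-|B|+2L\Sigma+o(R^{d-1}).
\end{equation}
\end{lemma}
\textbf{Proof.} Consider any sequence of such configurations with $R\to\infty$. The sets $A_\tau\subset A_L\subset S$ have volumes $|B|+O(R^{d-1})$. By (\ref{ray}), $\lambda_1(A_\tau)\le E(1+O(1/R))$. So (\ref{fk}) shows that each of the three sets differs from $x_0+B$ by volume $o(R^d)$.

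Let $u=(\phi-\tau)_+$. The functions $R^{-1}u(x_0+Rx)$ are bounded in $H^1$, and the sets where they are positive converge in measure to the unit ball. By the Sobolev and Rellich theorems, they are precompact in $L^2$ and in $L^1$. Every limit is non-negative, vanishes outside the unit ball, and has Rayleigh quotient at most $j^2$. In view of the normalization, it equals $R^{-1}\Phi(Rx)$ in that ball. Thus, by (\ref{rel}),
\[
E\|u\|_1=(1+o(1))\Sigma,\qquad E\|u\|_2^2=(\tfrac12+o(1))R\Sigma .
\]
Now (\ref{ray}) gives $\lambda_1(A_\tau)\le E(1+(2\tau+o(1))/R)$, and the Faber--Krahn inequality gives
\begin{equation}\label{k1}
|A_\tau|\ge|B|-\tau\Sigma+o(R^{d-1}).
\end{equation}

Write $\phi_y=\min(\phi,y)$. By Lemma \ref{blocks}, $\|\phi_\tau\|_1\le\tau KR^d+CR^{d+1/2}$. Hence $E\|\phi\|_1=(1+o(1))\Sigma$. Multiplying the equation for $\phi$ by $\phi_\tau$, we obtain
\begin{equation}\label{k2}
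\int|\nabla\phi_\tau|^2+\int_{S^c}hV\phi^2\le\tau\Sigma+o(R^{d-1}).
\end{equation}
Finally, $\phi_\tau-\phi_L$ differs from $(\tau-L)I_{x_0+B}$ by $o(R^d)$ in $L^1$, and $|{\rm div}\,\nu_S|\le C/R$. Therefore
\begin{equation}\label{k3}
\int\nu_S\cdot\nabla(\phi_\tau-\phi_L)=(\tau-L)\Sigma+o(R^{d-1}).
\end{equation}
The integral in (\ref{key}) is at most the left side of (\ref{k2}), minus twice the left side of (\ref{k3}), plus $|S|-|A_\tau|$. Together with (\ref{k1}), this proves the lemma.

\section{Schr\"odinger operator near the boundary of a clearing.}
In this section $S$ is a fixed union of cells. A box $D$ of size $\ell$ is called \textit{$\gamma$-flat} if
\[
|D\cap(S\triangle\{z>0\})|\le\gamma\ell^{d-1/2}.
\]
With $\nu$ the direction of $D$, put
\[
Y_D=\inf\Big\{\int_{D^\circ}e_\nu(\phi)dx:\ \phi\in H^1(D^\circ),\ \phi\ge0,\ \phi\le L\text{ outside }S\Big\}.
\]
This random variable depends only on the cells of $D^\circ\setminus S$. It involves no boundary condition, and the next lemma compares it with the Dirichlet problem which defines $Z(D)$.

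\begin{lemma}\label{glue}
For each $L\ge1$ there are $\gamma>0$ and $\ell_0$ such that, if $\ell\ge\ell_0$, $\tau\ge2\ell$ and $D$ is $\gamma$-flat, then
\[
\langle e^{-\mu Y_D}\rangle\le Z(D)\exp\big(-\mu(2L-1/L)\ell^{d-1}\big).
\]
\end{lemma}
\textbf{Proof.} The number $W>L$ will be chosen at the end. Put $\gamma=W^{-5}$, and let $\ell$ be large depending on $W$. Let $\beta(s)$ be the continuous function equal to $0$ for $s\le-W$, equal to $s$ for $s\ge L$, and linear in between. Let $\xi={\rm dist}(x,\partial D)$. For $(W\ell)^{-1/2}\le\theta\le2(W\ell)^{-1/2}$, put
\[
T=\theta(\xi-\sqrt d-2)_+,\qquad\beta_\pm=\beta(z\pm T),
\]
\[
\Gamma_\pm=\{x\in D:\ -W-2\sqrt d\le z\pm T\le L\}.
\]

We first choose $\theta$. A line parallel to $\nu$ meets $\Gamma_\pm$ in a set of length at most $CW$, on which $|z|<\ell/2$. So $|\Gamma_\pm|\le CW\ell^{d-1}$, and the part where $\xi\le\ell/W^2$ has volume at most $C\ell^{d-1}/W$. Where $\xi>\ell/W^2$, we have $T\ge\frac12W^{-5/2}\sqrt\ell$, so $z>0$ on $\Gamma_-$ and $z<0$ on $\Gamma_+$. Moreover, a given point of this region belongs to $\Gamma_\pm$ for a fraction at most $CW^{7/2}\ell^{-1/2}$ of the values of $\theta$. Averaging over $\theta$ and using flatness, we find $\theta$ such that
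\begin{equation}\label{layers}
|\Gamma_-\setminus S|+|\Gamma_+\cap S|\le C\ell^{d-1}/W .
\end{equation}

Let $S'$ be the union of the cells of $D^\circ$ which either meet $\{\beta_->0\}$, or belong to $S$ and meet $\{\beta_+>0\}$. This set is non-random. Let $V'=VI_{D^\circ\setminus S'}$. For $\phi$ as in the definition of $Y_D$, put
\[
u_0=\max(\beta_-,\min(\phi,\beta_+)).
\]
On a cell outside $S'$ we have $u_0\le\phi$, and $u_0=0$ if the cell belongs to $S$. Hence
\begin{equation}\label{pot}
V'u_0^2\le V\phi^2I_{S^c}.
\end{equation}

Write $e'(u)=|\nabla u-\nu I_{\{u>L\}}|^2+I_{S'\cap\{u\le L\}}$. We compare the two terms of $e'(u_0)$ with the first two terms of $e_\nu(\phi)$.

Where $u_0=\phi$, the gradient terms agree a.e., because $\beta_+\le2\ell\le\tau$. Where $u_0=\beta_\pm>L$, the gradient term is at most $\theta^2$. Where $u_0=\beta_\pm\le L$, it is at most $4L^2W^{-2}I_{\Gamma_\pm}$.

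Now let $x\in S'\cap\{u_0\le L\}$, but $x\notin S\cap\{\phi\le L\}$. If $x\notin S$, then its cell meets $\{\beta_->0\}$ and $\beta_-(x)\le L$, so $x\in\Gamma_-\setminus S$. If $x\in S$, then $\phi(x)>L$, so $u_0(x)=\beta_+(x)\le L$. Its cell meets $\{\beta_+>0\}$, and thus $x\in\Gamma_+\cap S$. With (\ref{layers}) and (\ref{pot}), we obtain
\begin{equation}\label{cmp}
\int_{D^\circ}(e'(u_0)+hV'u_0^2)\le\int_{D^\circ}e_\nu(\phi)+CL^2\ell^{d-1}/W .
\end{equation}

Where $\xi\le\sqrt d+2$, we have $u_0=\beta(z)\ge z_+$, with equality unless $-W<z<L$. Put $u=\chi u_0+(1-\chi)z_+$, where $\chi=\min(1,(\xi-\sqrt d-1)_+)$. Then $u-z_+\in H_0^1(D^\circ)$ and $0\le u\le u_0$. The function $u$ satisfies (\ref{cmp}) with an additional error $O_W(\ell^{d-2})$. Pointwise,
\[
|\nabla u|^2-2\nu\cdot\nabla u+I_{S'}\le e'(u)-2\nu\cdot\nabla\min(u,L).
\]
By the boundary condition,
\[
\int_{D^\circ}\nu\cdot\nabla\min(u,L)=|D^\circ\cap\{0<z<L\}|=L\ell^{d-1}+O_L(\ell^{d-2}).
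\]
Take $W=CL^3$ with a large $C$. Then, for every configuration,
\[
F_D(V')+|S'|\le Y_D-(2L-1/L)\ell^{d-1}.
\]
It remains to note that $Z(D)\ge e^{-\mu|S'|}\langle e^{-\mu F_D(V')}\rangle$, by restricting the expectation to the event that $S'$ is white. The proof is complete.

Flat boxes will be supplied by the following deterministic estimate. Let $D^*$ be the set $D$ extended to the heights $-\ell<z<2\ell$.

\begin{lemma}\label{flat}
Let $\phi$ be a Lipschitz function with $A_L=\{\phi>L\}\subset S$. If $|D\cap S|=|D|/2$, then
\[
|D\cap(S\triangle\{z>0\})|\le C\mathcal I+2|D\cap(S\setminus A_L)|,\qquad
\mathcal I=\int_{D^*\cap\{L<\phi\le L+9\ell\}}|\nabla\phi-\nu| .
\]
\end{lemma}
\textbf{Proof.} Use coordinates $(x',z)$ in $D^*$, and put $\psi=\min((\phi-L)_+,9\ell)$. We have $\int_{D^*}|\nabla_{x'}\psi|\le\mathcal I$, so there is $z_1\in(\ell,2\ell)$ with $\int|\nabla_{x'}\psi(x',z_1)|dx'\le\mathcal I/\ell$. By the Poincar\'e inequality, there is a number $s$ such that
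\begin{equation}\label{hor}
\int|z_1-\psi(x',z_1)-s|\,dx'\le C\mathcal I .
\end{equation}

Fix $x'$, let $f(z)=\psi(x',z)$ on $[-\ell,z_1]$, and put $i=\int_{\{0<f<9\ell\}}|f'-1|$. We claim that, within this interval, the sets $\{f>0\}$ and $\{z>z_1-f(z_1)\}$ differ by length at most $2i$.

This is trivial if $i\ge3\ell$. Otherwise the variation of $f$ is less than $6\ell$. If $f$ reaches $9\ell$, then $f>3\ell$ everywhere, and both sets are the whole interval. If it does not, then $\int|f'-I_{\{f>0\}}|=i$. When $f$ has no zeros, this gives $f(z_1)\ge z_1+\ell-i$. When $\alpha$ is the last zero of $f$, integration over $(-\ell,\alpha)$ and over $(\alpha,z_1)$ gives
\[
|\{f>0\}\cap(-\ell,\alpha)|\le i,\qquad|z_1-\alpha-f(z_1)|\le i .
\]
The claim follows in all cases.

Integrating it over $x'$ and using (\ref{hor}), we get $|D\cap(A_L\triangle\{z>s\})|\le C\mathcal I$. Since $S$ fills half of $D$, the volume of $D\cap(\{z>s\}\triangle\{z>0\})$ is at most that of $D\cap(S\triangle\{z>s\})$. This proves the lemma.

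The last lemma arranges boxes along the sphere $\partial B$.

\begin{lemma}\label{tubes}
Fix $\ell'\ge\ell$ and $0<\eta<1/2$. For large $R$ there are $g_1,\dots,g_n\in SO(d)$ such that $(1-d\eta)\Sigma\le n\ell'^{\,d-1}\le\Sigma$ and the tubes
\[
\mathcal T_i=g_i\big((-\ell'/2,\ell'/2)^{d-1}\times(-R-\eta R,-R+\eta R)\big)
\]
are disjoint. One can require in addition either one of the inequalities $\sum a_\ell(g_i)\le n\bar a_\ell$ and $\sum a_\ell(g_i)\ge n\bar a_\ell$.
\end{lemma}
\textbf{Proof.} Each tube lies in the cone with vertex $0$ spanned by its inner base. Such a cone cuts an almost flat cube of side $(1+o(1))\ell'$ out of the sphere of radius $(1-\eta)R$. Copies of this cube can be packed on the sphere with density $1-o(1)$: divide the sphere into small, nearly flat pieces, and use a grid in each piece. This gives the tubes. Now replace all $g_i$ by $gg_i$. The integral of $\sum a_\ell(gg_i)$ over $g$ is $n\bar a_\ell$, so $g$ can be chosen as required. The proof is complete.

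\section{Proof of Theorem \ref{t3}.}
\textit{The lower bound.} Fix a large $\ell$. Put $\eta=\ell^{-1/2}$ and $\ell'=\ell+4\sqrt\ell$. Constants depend on $\ell$ only where indicated, and $R$ is large depending on $\ell$. Take the tubes of Lemma \ref{tubes} with $\sum a_\ell(g_i)\ge n\bar a_\ell$, and let $\nu_i=g_ie_d$. Then $n\ell^{d-1}=(1-O(\eta))\Sigma$. Choose points $y_i^0$ with
\[
\ln Z(y_i^0+g_iD_\ell)\ge\mu(a_\ell(g_i)-\eta)\ell^{d-1}.
\]
We will use disjoint boxes $D_i=y_i+g_iD_\ell$ with $y_i\in y_i^0+Z^d$.

Put $G=\sum(F_{D_i}+|D_{i,+}|)$. The integral of $\nu_i\cdot\nabla u$ in the definition of $F_{D_i}$ equals $|D_{i,+}|$. So the $i$-th term of $G$ is the minimum of $\int_{D_i^\circ}(|\nabla u|^2+hVu^2)$, less $|D_{i,+}|$. The law of $G$ does not depend on the choice of the $y_i$, and $|G|\le C_\ell R^{d-1}$. Splitting the range of $G$ into unit intervals, we find $s=O_\ell(R^{d-1})$ such that
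\begin{equation}\label{s}
P\{G\le s\}\ge R^{-d}e^{\mu s}\langle e^{-\mu G}\rangle=R^{-d}e^{\mu s}\prod e^{-\mu|D_{i,+}|}Z(D_i).
\end{equation}

Let $b=O_\ell(1)$ be a number to be chosen, and let $x_i=-(R+b)\nu_i$. Take for $y_i$ a vertex of a unit cube of the lattice $y_i^0+Z^d$ which contains $x_i$. The number $o_i=\nu_i\cdot(x_i-y_i)$ can be made non-negative or non-positive at will. Choosing the vertices one after another, we achieve $|\sum o_i|\le\sqrt d$.

Let $z_i$ be the height coordinate in $D_i$. Within distance $\sqrt\ell$ of $D_i$, the function $z_i-\Phi-b$ equals $o_i+O_\ell(1/R)$, and its gradient is $O_\ell(1/R)$. Take cut-off functions $0\le\chi_i\le1$, equal to one on $D_i$, supported within distance $\sqrt\ell$ of $D_i$, and with $|\nabla\chi_i|\le C\eta$. Their supports lie in different tubes. Put
\[
f=\sum\chi_i(z_i-\Phi-b),\qquad\Psi=(\Phi+b+f)_+I_{\{|x|<R+\sqrt R\}},\qquad U=\{\Psi>0\}.
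\]
Then $\Psi$ is Lipschitz, $\Psi=(z_i)_+$ in $D_i$, and $\int|\nabla f|^2\le C\eta R^{d-1}$. We may assume that $\Lambda$ contains the support of $\Psi$ and all the boxes.

The boundary of $U$ lies in a shell $\{||x|-R-b|\le C\}$. The sets $D_i^\circ$ cover this shell up to volume $C\eta R^{d-1}$. Let $S$ be the union of the cells which meet $U$ and lie outside all $D_i^\circ$. Since $\sum o_i$ is bounded,
\begin{equation}\label{U}
|U|=|B|+b\Sigma+O(\eta R^{d-1}),\qquad|S|\le|U|-\sum|D_{i,+}|+C\eta R^{d-1}.
\end{equation}
The equation for $\Phi$ gives
\[
\int(|\nabla\Psi|^2-E\Psi^2)=\int_U(|\nabla f|^2-E(\Psi-\Phi)^2)-\int_U(|\nabla\Phi|^2-E\Phi^2).
\]
The last integrand has zero integral over $B$, and equals $1+O_\ell(1/R)$ on $U\triangle B$. So the last integral is $|U|-|B|+O_\ell(R^{d-2})$.

Let $u$ be equal to the minimizer for $F_{D_i}$ in each $D_i^\circ$, and to $\Psi$ elsewhere. Note that $E\int_{\cup D_i}\Psi^2=o(R^{d-1})$. If $S$ is white, we conclude that
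\[
\int(|\nabla u|^2+hVu^2-Eu^2)\le G-b\Sigma+C_1\eta R^{d-1},
\]
where $C_1$ does not depend on $b$ or $\ell$. Define $b$ by $b\Sigma=s+C_1\eta R^{d-1}$. Then $\lambda\le E$ whenever $S$ is white and $G\le s$. These two events are independent, so (\ref{s}) and (\ref{U}) give
\[
\ln\pi_\rho(E)\ge-\mu|B|+\sum\ln Z(D_i)-C\eta R^{d-1}
\ge-\mu|B|+\mu\Sigma\big(\bar a_\ell-C\eta(1+|\bar a_\ell|)\big).
\]
Comparison with (\ref{rough}) shows that $\bar a_\ell$ is bounded, so $a$ is finite. Letting first $R\to\infty$, and then $\ell\to\infty$ along a sequence for which $\bar a_\ell\to a$, we obtain the lower bound in (\ref{lif}).

\medskip
\textit{The upper bound.} Fix a large integer $L$, put $\eta=L^{-2}$, and take $\gamma,\ell_0$ from Lemma \ref{glue}. Large numbers $J$ and $\ell_1\ge\max(\ell_0,L^2)$, independent of $R$, will be chosen below. We require that $\bar a_\ell\le a+1/L$ for $\ell\ge\ell_1$. Put $\ell_{k+1}=\ell_k^3$ and $\tau=\ell_J^2$. For each of the sizes $\ell=\ell_1,\dots,\ell_J$, take the tubes of Lemma \ref{tubes} with $\ell'=\ell$ and $\sum a_\ell(g_i)\le n\bar a_\ell$.

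Consider a configuration in $\mathcal G\cap\{\lambda\le E\}$ which satisfies (\ref{small}), and translate the tubes by $x_0(S)$. By (\ref{vol}) and (\ref{key}),
\begin{equation}\label{two}
|S\setminus A_y|\le CyR^{d-1}\quad(y\ge L),\qquad\int e_{\nu_S}(\phi)\le CLR^{d-1}.
\end{equation}
In the $i$-th tube, $\nu_S=g_ie_d+O_\ell(1/R)$. The integral of $1+|\nabla\phi|$ over $\{L<\phi\le\tau\}$ is $O_\tau(R^{d-1})$ by (\ref{two}). Therefore, replacing $\nu_S$ by $g_ie_d$ in the tubes changes the integrals below by $o(R^{d-1})$.

We claim that, for at least one of the $J$ sizes, at least $(1-\eta)n$ tubes contain a $\gamma$-flat box $y+g_iD_\ell$.

The intervals $(\sqrt{\ell_k},L+9\ell_k]$ are disjoint and lie in $(L,\tau]$. So, for some $\ell=\ell_k$, the integral of $|\nabla\phi-\nu_S|^2$ over $\{\sqrt\ell<\phi\le L+9\ell\}$ is at most $CLR^{d-1}/J$. Apply the Cauchy--Schwarz inequality and (\ref{two}) separately on this set and on $\{L<\phi\le\sqrt\ell\}$. We get
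\begin{equation}\label{l1}
\int_{\{L<\phi\le L+9\ell\}}|\nabla\phi-\nu_S|\le C\sqrt L\,(\ell^{1/4}+\ell^{1/2}J^{-1/2})R^{d-1}.
\end{equation}

Slide a box $D$ along a tube, keeping $D^*$ inside the tube. The volume $|D\cap S|$ changes continuously. If it never equals $|D|/2$, then the tube contains a part of $S\triangle(x_0+B)$ of volume at least $c\eta R\ell^{d-1}$. By Lemma \ref{exc}, this happens for only $o(n)$ tubes. In each of the other tubes choose a box with $|D\cap S|=|D|/2$. Sum the estimate of Lemma \ref{flat} over these boxes, and use (\ref{two}) and (\ref{l1}). It follows that at most
\[
CL\gamma^{-1}(\ell^{-1/4}+J^{-1/2})\,n
\]
of them are not $\gamma$-flat. We choose $J$ and $\ell_1$ so that this is less than $\eta n/2$. The claim is proved.

The property in the claim depends only on $S$. So, for each pair $(S,O)$ which occurs and satisfies (\ref{small}), we can fix a size $\ell$ and a non-random family $\mathcal F$ of at least $(1-\eta)n$ flat boxes in different tubes. Since $e_\nu\ge0$, estimate (\ref{key}) shows that every configuration with this pair satisfies
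\[
V=I_O\ \text{on }S,\qquad\sum_{D\in\mathcal F}Y_D\le|S|-|B|+2L\Sigma+o(R^{d-1}).
\]
The variables $Y_D$ are independent of each other and of the cells in $S$. By the exponential Chebyshev inequality, the probability of the pair is at most
\[
\exp\big(\mu|O|-\mu|B|+2\mu L\Sigma+o(R^{d-1})\big)\prod_{D\in\mathcal F}\langle e^{-\mu Y_D}\rangle .
\]
Using Lemma \ref{glue} and $a_\ell+\sqrt d\ge0$, we bound the logarithm of the product by
\[
\mu\ell^{d-1}\big[n(\bar a_\ell+\sqrt d+1/L)-(1-\eta)n(2L+\sqrt d)\big]\le\mu\Sigma(a-2L+C/L).
\]
Sum over the pairs by Lemma \ref{cg}. For large $L$, the event $\mathcal G^c$ and the configurations which violate (\ref{small}) are negligible. Thus, for large $R$,
\[
\ln\pi_\rho(E)\le-\mu|B|+\mu\Sigma\,(a+CL^{-1}\ln^2L).
\]
As $L$ is arbitrarily large, the proof of Theorem \ref{t3} is complete.

\section{Proof of Theorems \ref{t1} and \ref{t2}.}
\textit{Proof of Theorem \ref{t1}.} Put $\theta=1/2$ in the radial case, and $\theta=\min(\delta,1)/2$ in the other case. Let $w^+(x)$ and $w^-(x)$ be the maximum and the minimum of $w$ over the ball of radius $|x|^\theta$ centered at $x$. For large $k$, put
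\[
\mathcal L_k=\{2^{k-1}<|x|<2^{k+1}\},\qquad\rho_k=\lceil\exp(k^{4/(3d)})\rceil=2^{o(k)},\qquad E_k^\pm=c_\pm k^{-2/d}.
\]
By Theorem \ref{t3}, the constants $c_-<c_+$ can be chosen so that
\begin{equation}\label{clip}
N(2E_k^-)\le2^{-2kd},\qquad N(E_k^+)\ge2^{-k\theta d/2}.
\end{equation}
For large $k$, Lemma \ref{reg} applies with $\rho=\rho_k$ to all $E\in[E_k^-,E_k^+]$.

The integrals of $N(w^-)$, $N(w)$ and $N(w^+)$ converge or diverge together. In the radial case this follows from $w(2x)\le w^-(x)\le w^+(x)\le w(x/2)$. In the other case, $w^+-w^-\le C2^{-k\delta/2}$ in $\mathcal L_k$. Where $w^-\ge E_k^-$, Lemma \ref{reg} with $E=w^-(x)$ and $\rho=\lceil\exp R^{4/3}\rceil=2^{o(k)}$ gives $N(w^+)\le CN(w^-)$. Elsewhere in $\mathcal L_k$, $N(w^+)\le2^{-2kd}$.

Suppose that the integrals converge. Then $w\le E_k^+$ in $\mathcal L_k$ for all large $k$. Indeed, a point where this fails produces a ball of radius $c2^{k\theta}$ on which $w^+\ge E_k^+$, and by (\ref{clip}) this ball contributes at least $c2^{k\theta d/2}$ to the integral.

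Cover each $\mathcal L_k$, with bounded multiplicity, by overlapping cubes $\Lambda$ of side $\rho_k$ made of cells. Take a partition of unity $\chi_0^2+\sum\chi_\Lambda^2=1$ such that $\chi_0$ has compact support, $\chi_\Lambda$ is supported in $\Lambda\cap\mathcal L_k$, and the sum of the squared gradients is at most $\kappa\rho_k^{-2}$ in $\mathcal L_k$, with a fixed $\kappa$. Put $E_\Lambda=\max(E_k^-,\sup_{\Lambda\cap\mathcal L_k}w)$. By Lemma \ref{reg},
\[
P\{\lambda_\Lambda\le E_\Lambda+\kappa\rho_k^{-2}\}\le C\rho_k^dN(E_\Lambda)\le C\int_\Lambda(N(w^+)+2^{-2kd})dx .
\]
These probabilities are summable over all the cubes. By the Borel--Cantelli lemma, $P$-a.s. all but finitely many of the localized forms in the IMS formula for $H$ are strictly positive, even after the localization error is subtracted. Each of the remaining forms lives in a bounded domain, and so is strictly positive on a subspace of finite codimension. Hence the form of $H$ is strictly positive on a subspace of finite codimension, and $N_0<\infty$.

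Suppose now that the integrals diverge. For each $k$, take the cubes $\Lambda$ of a grid of side $\rho_k$ which meet $\mathcal L_k$, and put $E_\Lambda=\min(E_k^+,\inf_\Lambda w)$. By Lemma \ref{reg} and (\ref{clip}),
\[
P\{\lambda_\Lambda\le E_\Lambda\}\ge c\rho_k^d\,(N(E_\Lambda)-2^{-2kd}).
\]
The sum of these probabilities is infinite. If $w^-\le E_k^+$ in $\mathcal L_k$ for all large $k$, this follows from $\int N(w^-)=\infty$. Otherwise, for infinitely many $k$, we have $w>E_k^+$ on a ball of radius $c2^{k\theta}$ centered in $\mathcal L_k$, and the cubes in this ball contribute at least $c2^{k\theta d/2}$.

The sum remains infinite when $k$ is restricted to a suitable residue class modulo $3$. The cubes are then disjoint, and the events are independent. So, $P$-a.s., there are infinitely many well separated cubes in which $H$ has a non-positive Dirichlet eigenvalue. A slight enlargement of each cube makes this eigenvalue negative. Thus $N_0=\infty$, and Theorem \ref{t1} is proved.

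\medskip
\textit{Proof of Theorem \ref{t2}.} For large $|x|$, the function $w_b=j^2(R_0+b)^{-2}$ is radial and decreasing. By Theorem \ref{t3},
\[
\ln N(w_b(x))=-d\ln|x|-(b-a+o(1))\,\mu dv\,R_0(x)^{d-1}.
\]
Since $R_0^{d-1}$ is a positive power of $\ln|x|$, up to a constant factor, the function $N(w_b)$ is integrable at infinity for $b>a$, and is not for $b<a$. Modify $w_b$ on a bounded set so that it is continuous and non-negative, with $w\le w_b$ everywhere in case a), and $w\ge w_b$ everywhere in case b). Theorem \ref{t1} and the variational principle complete the proof.

\end{document}
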